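\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\hhh}{\mathbb{H}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{Noncommutative Geometry and the Standard Model\\[2mm]
beyond Three Summands}}

\vspace{1cm}
{\large\textbf{Abstract}}
\end{center}

The list of algebras admitting an irreducible, dynamically non-degenerate spectral
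triple is extended from three to six simple summands. For any number of summands we find
the exact maximal number of colour algebras and classify the algebras in which no matrix
size is a sum of two sizes. In $KO$-dimension six, again for any number of summands, the
only noncommutative summands that can be broken consist of $2\times2$ matrices.

\vspace{5mm}
\noindent PACS-92: 11.15 Gauge field theories\\
MSC-91: 81T13 Yang-Mills and other gauge theories

\section{Finite spectral triples}

The internal space of an almost commutative geometry is a finite, real, even, $S^0$-real
spectral triple $(\aaa,\hh,\dd,J,\chi,\epsilon)$. We impose the axioms of
\cite{S,ISS}, including orientability and Poincar\'e duality. The $KO$-dimension is
zero, $J\chi=\chi J$, unless we say that it is six, $J\chi=-\chi J$ \cite{six}. By
\cite{K}, such a triple is described by the following data; see also Section 3 of
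\cite{ISS} and of \cite{JS4}.
\begin{itemize}
\item
The algebra is $\aaa=\bigoplus_{i=1}^N\aaa_i$ with $\aaa_i=M_n(\rr)$, $M_n(\cc)$ or
$M_n(\hhh)$. We call $i$ a {\bf letter}. Its {\bf size} $d_i$ is $n$, $n$ or $2n$
respectively. A complex summand has two irreducible representations, conjugate to each
other. The other summands have one.
\item
The particle space, $\epsilon=1$, is an orthogonal sum of irreducible bimodules
$(x,y)=V_x\ot\bar V_y$, the {\bf nodes}. Here $x$ and $y$ are irreducible
representations of $\aaa$. The {\bf type} of a node is its isomorphism class. By
orientability, nodes of one type have the same chirality.
\item
A non-zero component of $\dd$ between two nodes is an {\bf arrow}. It connects opposite
chiralities and is either $M\ot1$, between $(x,w)$ and $(x',w)$, or $1\ot M$, between
$(w,x)$ and $(w,x')$. The letters of $x$ and $x'$ are its {\bf ends} and the letter of
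$w$ is its {\bf colour}. Two nodes are {\bf joined} if some arrow connects their types.
\item
Let $e_x\in\rr^N$ be the basis vector of the letter of $x$. Poincar\'e duality means
$\det Q\ne0$, where
\begin{equation}\label{Q}
Q=\sum_{\text{nodes }(x,y)}\pm\,e_x\circ e_y,\qquad v\circ w:=vw^T+wv^T,
\end{equation}
with $+$ for left-handed and $-$ for right-handed nodes. In $KO$-dimension six,
$v\circ w:=vw^T-wv^T$ and $N$ is even. We write $Q_S$ for the sum over a set $S$ of nodes.
\end{itemize}
All triples are {\bf non-degenerate}: the kernel of $\dd$ contains no non-zero
sub-bimodule. Both actions of $\aaa$ must be used here, since the antineutrino of the
standard model spans a subspace of the kernel invariant under the left action.

A triple is {\bf irreducible} if no proper sub-bimodule of its particle space is the
particle space of a triple over $\aaa$, with the same chiralities, whose arrows connect
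only nodes joined by $\dd$. This notion lies between the two found in the literature.
It is implied by minimality of the multiplicity matrix, on which the published
enumerations of diagrams rest \cite{ISS,comb}. It implies irreducibility as defined in
\cite{S,ISS}, where the smaller Dirac operator has to be the compression of $\dd$, and it
is equivalent to that definition when no type occurs twice.

\section{The Higgs potential}

As in \cite{ISS}, we fluctuate with the whole unitary group. The configuration space
$\ff$ is the real span of the operators $L(u)\dd L(u)^{-1}$, where
$L(u)=\rho(u)J\rho(u)J^{-1}$, $u\in U(\aaa)$, and $\rho$ is the representation. The matrix
of an arrow transforms as $M\mapsto u_xMu_{x'}^{-1}$, or by the conjugate rule in the
second slot. Fluctuations therefore join no new types. The signs $u_i=\pm1$ separate
different pairs of ends, so the arrows with two given ends $i\ne j$ fluctuate
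independently of all others. With a suitable unit of mass, the spectral action \cite{CC}
gives the potential
\begin{equation}
V(\dd_f)=\tr\,(\dd_f^2-1)^2,\qquad \dd_f\in\ff,
\end{equation}
up to a positive factor and a constant.

The triple is {\bf dynamically non-degenerate} if every minimum of $V$ has the following
properties (\cite{ISS}, Definition 4.1 and the explanation after it).
\begin{itemize}
\item[(D1)] It defines a non-degenerate triple.
\item[(D2)] If a noncommutative summand is the colour of an arrow, its unitaries leave
the minimum fixed.
\item[(D3)] Apart from colour multiplicities, its eigenvalues on the particle space are simple.
\end{itemize}
We reserve the name {\bf colour algebra} for the noncommutative summands in (D2). A
colour algebra is never an end of an arrow: its unitary $-1$, or $i$ if the two ends
coincide, would change the sign of that arrow. We may thus drop the tensor factors of
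the colour algebras from all nodes. Condition (D3) says that the resulting
{\bf reduced} Dirac operator has simple spectrum.

The other noncommutative summands are the {\bf flavour algebras}. They occur only as
ends, and so they are broken. We denote the numbers of commutative summands, flavour
algebras and colour algebras by $s$, $p$ and $k$, with $s+p+k=N$. The standard model,
$\cc\op\hhh\op M_3(\cc)$, has $s=p=k=1$.

\section{A selection for any number of summands}

Call a triple {\bf selected} if it is irreducible and dynamically non-degenerate, and an
algebra {\bf admissible} if it has a selected triple. The admissible algebras with
$N\le3$ were found by Iochum, Sch\"ucker and Stephan \cite{ISS}, with a complement in
\cite{JS2}; this is the list reported in \cite{S}. Jureit, Sch\"ucker and Stephan
\cite{JSS} treated $N=4$ for arrows with distinct ends. In $KO$-dimension six, Jureit and
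Stephan reached $N=4$ \cite{JS4} and $N=6$ \cite{JS5}. The last three papers start from
computer lists of diagrams, use a smaller central extension and add physical conditions
such as anomaly cancellation. The cases $N\ge5$ in $KO$-dimension zero and $N\ge8$ in
$KO$-dimension six are left open there. The classification of Chamseddine and Connes
\cite{why} concerns another notion of irreducibility and does not involve the masses.

We impose no additional physical condition and allow all arrows. Put
\begin{equation}
k_N=\lfloor N/2\rfloor\quad\text{for }N\le8,\qquad
k_N=\lfloor (N-1)/2\rfloor\quad\text{for }N\ge9 .
\end{equation}

\begin{theorem}\label{all}
Every selected triple, with any number $N$ of summands, has these properties.
\begin{itemize}
\item[(a)] At least one summand is commutative.
\item[(b)] There are at most $k_N$ colour algebras.
\item[(c)] Suppose there are flavour algebras. Their sizes are at most $6^{N/2}$. The
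largest is a sum of two numbers, each equal to $1$ or to a flavour size. If at most two
different flavour sizes occur, the smallest is $2$.
\end{itemize}
Conversely:
\begin{itemize}
\item[(d)] For $N\ge5$, every algebra with at most $k_N$ noncommutative summands is
admissible, with all of them as colour algebras.
\end{itemize}
\end{theorem}

So for $N\ge5$, exactly $k_N$ summands can be arbitrarily large. When (c) excludes
flavour algebras, we get a complete classification:

\begin{corollary}
Let $N\ge5$ and suppose that $d_i+d_j=d_l$ has no solution, $i=j$ being allowed. This
holds for instance if all sizes are odd. Then $\aaa$ is admissible if and only if at most
$k_N$ of its summands are noncommutative.
\end{corollary}

Up to six summands no hypothesis on the sizes is needed. Following \cite{S}, let each
$\one$ stand for $\rr$ or $\cc$, let $\two$ stand for $M_2(\rr)$, $M_2(\cc)$ or $\hhh$,
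and let the $\ccc_i$ be arbitrary simple algebras, commutative or not.

\begin{theorem}\label{list}
A noncommutative algebra with $N\le6$ is admissible only if it appears in this table.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$N=1$&\multicolumn{2}{c|}{\rm none}\\
\hline
$N=2$&$\two\op\one$&\\
$N=3$&$\two\op\one\op\ccc_1$&$\one\op\one\op\ccc_1$\\
\hline
$N=4$&$\two\op\one\op\ccc_1\op\ccc_2$&$\rr\op\cc\op\ccc_1\op\ccc_2$\\
$N=5$&$\two\op\one\op\one\op\ccc_1\op\ccc_2$&$\one\op\one\op\one\op\ccc_1\op\ccc_2$\\
$N=6$&$\two\op\one\op\one\op\ccc_1\op\ccc_2\op\ccc_3$&
$\one\op\one\op\one\op\ccc_1\op\ccc_2\op\ccc_3$\\
\hline
\end{tabular}
\end{center}
All entries are admissible, except possibly the left entry for $N=6$ with
$\two=M_2(\cc)$.
\end{theorem}

The rows $N\le3$ are the known list.

\begin{theorem}\label{ko6}
In $KO$-dimension six and for every $N$, all flavour algebras of a selected triple have
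size $2$. If there is a flavour algebra, exactly one fermion is massless, up to colour.
Statements (a) and (b) of Theorem \ref{all} hold as well. In particular, an admissible
algebra has at most $k_N$ summands of size greater than $2$.
\end{theorem}

The proofs use no list of diagrams. Irreducibility forces $\det Q$ to vanish whenever
parts of the diagram are erased, and we compare this with the degree of the determinant.

\section{Blocks}

Until Section \ref{surv} we fix a selected triple and a minimum of $V$. The words
`arrow' and `joined' refer to this minimum. The present section holds in both
$KO$-dimensions.

By (D1), the two letters of a node are an end and the colour of some arrow. Hence they
are not both flavour algebras and not both colour algebras. So $Q$ has vanishing
principal submatrices of orders $p$ and $k$, and
\begin{equation}\label{half}
p\le N/2,\qquad k\le N/2 .
\end{equation}
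The {\bf size} $d(n)$ of a node $n$ is its reduced dimension. It is the size of its
flavour letter if it has one, and $1$ otherwise.

A forest on a set of nodes is {\bf good} if its edges connect joined nodes, no vertex is
isolated, and every vertex $n$ has at most $d(n)$ neighbours of any one type. Its
subforests without isolated vertices are good too.

\begin{lemma}\label{good}
If the vertex set $S$ of a good forest omits a node, then $\det Q_S=0$.
\end{lemma}

\begin{proof}
The matrices that can be put on an edge $nn'$ form a space of dimension $d(n)d(n')$.
Choose them generically. Then, at every $n$, the matrices leading to neighbours of one
type are linearly independent. An irreducible sub-bimodule is a linear combination of
nodes of one type. If it lies in the kernel, projecting its image onto a neighbour of
any of these nodes shows that the coefficient of that node is zero. So this Dirac
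operator is non-degenerate. Orientability is inherited. If $\det Q_S\ne0$, the
representation would be faithful and we would have a smaller triple.
\end{proof}

The next lemma refines the neutrino counting of \cite{ISS}. It borrows the usual
argument that a transportation problem has a solution supported on a forest.

\begin{lemma}\label{blocks}
There is a good forest on the set of all nodes whose trees, the {\bf blocks}, have the
following properties.
\begin{itemize}
\item[(i)] The {\bf index} $\sum\pm d(n)$ of every block vanishes, except for at most
one {\bf exceptional} block of index $\pm1$.
\item[(ii)] A block without flavour letter has two nodes, or is exceptional and has
three. The edges of a block have the same colour in the same slot, except possibly in
this three-node block, which is then called a {\bf corner}.
\item[(iii)] In a block with a flavour letter, the nodes of size $1$ are leaves. If such
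a block has at least three nodes, each leaf is smaller than its neighbour, with the
possible exception of one leaf of the exceptional block.
\end{itemize}
\end{lemma}

\begin{proof}
By (D3), the reduced mass matrix has maximal rank and its numbers of rows and columns
differ by at most one. A non-zero term of a maximal minor pairs off all basis vectors
but at most one. Counting these pairs gives non-negative integer weights on the pairs of
joined nodes. The weights at $n$ add up to $d(n)$, except at no more than one deficient
node $n_0$, where they add up to $d(n_0)-1$.

Choose such weights with minimal support. A cycle in the support would have even length,
and adding and subtracting a constant alternately along it would shrink the support. So
the support is a forest, in which $n$ has at most $d(n)$ neighbours. A node with two
neighbours has a flavour letter. This letter is an end of all its arrows, which therefore
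share their colour and slot. A leaf $n\ne n_0$ puts the weight $d(n)$ on its neighbour,
so the neighbour is larger if it has a second edge. This proves the lemma unless $n_0$ is
isolated, that is, $d(n_0)=1$.

In that case let the type of $n_0$ occur $r$ times. By (D1), the reduced Dirac operator
is injective on the $r$-dimensional space of these nodes. The nodes joined to them thus
have total size at least $r$. Only $r-1$ edges of the forest leave this type. So some
node $n_1$ joined to $n_0$ has fewer than $d(n_1)$ neighbours of that type.

If $d(n_1)=1$ and the tree of $n_1$ has at least three nodes, move the weight of its edge
to $n_0n_1$. The former neighbour of $n_1$ becomes deficient without being isolated, and
we are back in the first situation. Otherwise add the edge $n_0n_1$; the forest is then
good. For $d(n_1)=1$ we obtain a three-node block without flavour. For $d(n_1)\ge2$ the
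new edge has the colour and slot of the tree. The only leaf that can fail to be smaller
than its neighbour is the partner of $n_1$, if the tree was a single edge.
\end{proof}

For a block $B$ other than a corner, or a subset of it, define the {\bf vector}
$v_B=\sum\pm e_x$, where $x$ runs over the end letters of its nodes. If $w_B$ is its
colour, then $B$ contributes $v_B\circ e_{w_B}$ to $Q$, up to a sign in $KO$-dimension
six. Its index is $d\cdot v_B$ with $d=(d_1,\dots,d_N)$. We write $\sigma(v)$ for the sum
of the coordinates of $v$. An edge has $\sigma=0$ and a path with three nodes has
$\sigma=\pm1$.

Disjoint non-empty sets of nodes $Y_1,\dots,Y_r$ are {\bf independent pieces} if erasing
any number of them leaves no isolated vertex in the forest. Examples are whole blocks, one
leaf of a block with at least three nodes, and two leaves of a block with at least four.

\begin{lemma}\label{degree}
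For independent pieces, $P(t)=\det(Q-\sum_it_iQ_{Y_i})$ has degree at least $r$. So does
every polynomial with the same zeros on $\{0,1\}^r$.
\end{lemma}

\begin{proof}
By Lemma \ref{good}, the origin is the only point of $\{0,1\}^r$ where $P\ne0$. Hence
$\sum_{t\in\{0,1\}^r}(-1)^{t_1+\dots+t_r}P(t)\ne0$. This sum annihilates every monomial
that misses a variable.
\end{proof}

This fact about polynomials on the cube is the one behind the theorem of Alon and
F\"uredi \cite{AF}. Note that $\det(Q+t\Delta)$ has degree at most
$\operatorname{rank}\Delta$ in $t$. Erasing nodes of a block other than a corner changes
$Q$ by a matrix of rank at most two, so a block cannot contain three independent pieces.
Three leaves of a tree with at least five nodes are independent. A path with at least six
nodes splits into three independent subpaths. Therefore:
\begin{equation}\label{five}
\text{a block has at most five nodes, and five only if it is a path.}
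\end{equation}

The same argument answers the first open problem of \cite{comb}, which asks for a bound
on the number of arrows of an irreducible diagram. The diagrams there are unions of
stars. A star with $\ell$ arrows allows $\max(1,\ell-1)$ independent erasures, and the
determinant has degree at most $N$. So there are at most $2N$ arrows.

\section{The size of a broken summand}

Let $0\ne f\in\rr^N$ be supported on the flavour letters. A block other than a corner is
{\bf active} if $f\cdot v_B\ne0$. A piece $Y$ of it is {\bf neutral} if $f\cdot v_Y=0$.
Let $C$ be the set of colours of the active blocks. Since no colour is a flavour letter,
\begin{equation}\label{z}
0\ne z:=Qf=\sum_B(f\cdot v_B)\,e_{w_B}\in\operatorname{span}\{e_c:\ c\in C\},
\qquad f\cdot z=0 .
\end{equation}

\begin{lemma}\label{count}
If there are $\beta$ active blocks, they contain at most $2\beta-2$ independent neutral
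pieces.
\end{lemma}

\begin{proof}
For such pieces, $\sum t_iQ_{Y_i}=\sum_{c\in C}\delta_c\circ e_c$, where $\delta_c$ is
linear in $t$ and $f\cdot\delta_c=0$. Use (\ref{z}) to eliminate one of the $e_c$ in
favour of $z$. The sum becomes $\delta\circ z+\Delta$ with $f\cdot\delta=0$,
$\Delta f=0$ and $\operatorname{rank}\Delta\le2|C|-2$. Now
\[
Q-\Delta-\delta\circ z=(1-\delta f^T)\,(Q-\Delta)\,(1-f\delta^T),\qquad
\det(1-\delta f^T)=1 .
\]
Thus $P=\det(Q-\Delta)$ has degree at most $2\beta-2$, and Lemma \ref{degree} applies.
\end{proof}

We therefore have a contradiction as soon as every non-exceptional active block has two
independent neutral pieces and the exceptional block, if active, has one.

\begin{proof}[Proof of Theorem \ref{all}(c)]
By (\ref{z}), the flavour parts of the $v_B$ span $\rr^p$. Choose $p$ blocks with
independent flavour parts. Their indices give an invertible integer linear system for the
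flavour sizes. By (\ref{five}), each row of the augmented matrix has $\ell^1$-norm at most
$6$. Cramer's rule bounds the sizes by $6^p\le6^{N/2}$.

Suppose that the largest flavour size $d_+$ is not a sum as stated. Let $f$ be the
indicator of the flavour letters of size $d_+$. An active block with two nodes would have
sizes $d_+$ and $d_+-1$. A non-exceptional active block with three nodes would have a
centre of size $d_+$, the sum of the sizes of its leaves. Both are excluded. So an active
block has at least four nodes, or is exceptional with at least three. Lemma
\ref{blocks}(iii) gives two neutral leaves, or one in the exceptional block. This
contradicts Lemma \ref{count}.

In particular, a single flavour size must be $2$. Suppose there are two sizes,
$3\le m<d_+$. Then $d_+=2m$ or $d_+=m+1$. Nodes of size $1$ are always neutral.

If $d_+=2m$, take $f_i=d_i$ on the flavour letters. For an active block, $f\cdot v_B$ is a
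non-zero multiple of $m$. It differs from the index by the signed number of nodes of size
$1$. So the block has at least three leaves of size $1$, or two if it is exceptional. This
contradicts Lemma \ref{count}.

If $d_+=m+1$, take $f_i=1$ on the flavour letters. An active block has $j$ flavour nodes
of one chirality and at least $j+1$ of the other, with $j\le2$. Their total sizes differ
by at least $(j+1)m-j(m+1)\ge3-j$. A non-exceptional active block thus has at least $3-j$
nodes of size $1$. By (\ref{five}), $j\le1$, and it has two neutral leaves and at least
four nodes. An exceptional active block with $j\le1$ has a leaf of size $1$ and at least
three nodes. With $j=2$ it is a path of five flavour nodes, whose first two form a neutral
piece. Again this contradicts Lemma \ref{count}.
\end{proof}

\section{Multilinear cases}

This section holds in both $KO$-dimensions. We use Rado's theorem \cite{Rado}: from
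finitely many finite sets of vectors one can pick independent representatives, one per
set, if and only if any $\ell$ of the sets together span at least $\ell$ dimensions. We
draw an edge of the forest as an edge between its two end letters. Its vector is
$\pm(e_x-e_{x'})$.

\begin{lemma}\label{rado}
Let $G$ be a set of letters containing no flavour letter, and disregard a possible
corner. Suppose that the $v_B$ form a basis of $\rr^N$ modulo the $e_i$, $i\in G$, and
that they cease to do so whenever one or more blocks are shrunk to proper subtrees with
at least two nodes. Contract $G$ to a point $*$. Then all flavour sizes are $2$, and one
of the following holds.
\begin{itemize}
\item[(A)] All blocks are edges. They form a spanning tree on $*$ and the letters outside
$G$.
\item[(B)] One block has three nodes, with end letters outside $G$. Its leaves have size
$1$ and its centre has size $1$ or $2$. The other blocks are edges and form a spanning
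forest with two trees, one containing $*$, the other the end letters of the three-node
block.
\end{itemize}
If there is a flavour letter, the exceptional block is an edge of sizes $2$ and $1$.
\end{lemma}

\begin{proof}
Apply Rado's theorem to the sets of edge vectors of the blocks, modulo $G$. If its
condition holds, the hypothesis gives (A). End letters in $G$ have size $1$. The size is
constant along all edges but at most one, where it changes by $1$. The remaining claims
follow in this case.

Otherwise take a minimal family $\mathcal J$ of blocks violating the condition. By
minimality its graph on the letters is connected. It avoids $*$, for otherwise its edges
would span all its independent vectors $v_B$. Let $K$ be its set of letters. Its edges
span $|K|-1$ dimensions, so $|K|-1<|\mathcal J|\le|K|$. Thus the $v_B$, $B\in\mathcal J$,
form a basis of $\rr^K$. They are not all orthogonal to $d$, so $\mathcal J$ contains the
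exceptional block.

Likewise some $B_0\in\mathcal J$ has $\sigma\ne0$, and hence contains a path with three
nodes. By minimality and Rado's theorem, the other blocks of $\mathcal J$ supply the
edges of a spanning tree on $K$. Together with the path, these edges give another basis
of $\rr^K$. By hypothesis nothing has been shrunk, so $\mathcal J$ consists of this path
and these edges.

If the path is exceptional, all sizes in $K$ are equal, and its index shows that they are
$1$. If an edge is exceptional, the sizes in $K$ are $m$ and $m+1$. The path then has
index zero, so $2m\le m+1$ and $m=1$.

The remaining blocks form a basis modulo $G\cup K$ and none is exceptional. By the
argument above they contain no violating family. So they are edges that attach the
remaining letters to $G\cup K$ without change of size. This is (B).
\end{proof}

\begin{proof}[Proof of the first two statements of Theorem \ref{ko6}]
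View $Q$ as the two-form $\omega+\sum_{i=1}^r\omega_i$. Here $\omega$ comes from the
corner, or is zero if there is none, and $\omega_i=\pm v_i\wedge e_{w_i}$ come from the
other blocks. A two-form is non-degenerate if and only if its power $N/2$ is non-zero.
With $h=N/2-r$,
\begin{equation}\label{pf}
\sum_{S\subset\{1,\dots,r\}}(-1)^{r-|S|}\Big(\omega+\sum_{i\in S}\omega_i\Big)^{N/2}
=\frac{(N/2)!}{h!}\;\omega^h\wedge\omega_1\wedge\dots\wedge\omega_r ,
\end{equation}
the right side being zero for $h<0$. By Lemma \ref{good}, only the full set $S$
contributes. So (\ref{pf}) is non-zero, and it becomes zero when blocks are shrunk.

We claim that $\omega^h$ may be replaced by a multiple of a wedge product of basis
vectors of commutative letters. This is clear for $h=0$. A corner involves at most four
letters, all commutative, which settles $h=2$ and excludes $h>2$. For $h=1$ write
$\omega=\omega'\pm e_x\wedge e_y$, where $(x,y)$ is a leaf of the corner. By Lemma
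\ref{good}, (\ref{pf}) vanishes with $\omega'$ in place of $\omega$, whether or not other
blocks are shrunk. This proves the claim.

Hence (\ref{pf}) is a fixed multiple of the determinant of the $v_i$ modulo a set $G$ of
non-flavour letters. Lemma \ref{rado} gives the sizes. If there is a flavour letter, the
total index is $\pm1$, and by (D3) the reduced kernel has dimension one.
\end{proof}

The next lemma is the first to use the potential. An arrow is {\bf isolated} if its two
nodes are joined to no other node.

\begin{lemma}\label{free}
Let $i\ne j$ and suppose that all arrows with ends $i,j$ are isolated.
\begin{itemize}
\item[(a)] If there is exactly one such arrow and $d_j=1$, its mass is $1$.
\item[(b)] If $d_i=d_j=2$, the number of such arrows is neither one nor two.
\end{itemize}
\end{lemma}

\begin{proof}
These arrows fluctuate independently of the others and contribute separate terms to $V$.
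Rescaling gives (a).

For (b), let $M_1,M_2\in M_2(\cc)$ be their matrices, with $M_2=M_1$ if there is only one.
Let $U$ be the real span of the orbit of $(M_1,M_2)$. At fixed Hilbert--Schmidt norm,
$\tr(M^*M-1)^2$ is minimal exactly for multiples of unitaries. It suffices to find in $U$ a
pair of multiples of unitaries with the same norms. Then $M_1$ itself has two equal
singular values, against (D3).

After transposing, conjugating and changing orthonormal bases, each matrix transforms as
$M\mapsto u_iMu_j^{-1}$. The only exception occurs for two complex algebras, where the
inequivalent rule $M\mapsto u_iM\bar u_j^{-1}$ is also possible.

Let first $\aaa_i$ and $\aaa_j$ both be $M_2(\rr)$, or both $\hhh$. Left and right
multiplications generate all real linear maps of $\aaa_i$. So $U=\aaa_i\ot_\rr\Xi$ for a
real subspace $\Xi\subset\cc^2$. Expand $(M_1,M_2)=\sum X_\alpha\ot\xi_\alpha$ in an
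orthonormal basis of $\aaa_i$. Then $\|M_l\|^2=\sum_\alpha|\xi_{\alpha,l}|^2$. By the
intermediate value theorem a single $\xi\in\Xi$ has the same ratio of norms, and a
multiple of $1\ot\xi$ is the required pair.

In all other cases $M_2(\cc)$ is an irreducible real representation. So $U$ is either
all of $M_2(\cc)\op M_2(\cc)$, and we are done, or the graph of an intertwiner $\theta$,
which multiplies all norms by one factor. If one of the algebras is complex, $\theta$ is a
complex scalar and preserves multiples of unitaries. For $\aaa_i=M_2(\rr)$ and
$\aaa_j=\hhh$,
\[
\theta(M)=\kappa M+\kappa'\bar ME,\qquad E=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\qquad\kappa,\kappa'\in\cc .
\]
Take $M$ a positive multiple of $e^{i\vartheta}1$, with $\vartheta$ chosen so that
$\kappa e^{i\vartheta}$ and $\kappa'e^{-i\vartheta}$ have a common phase. Then $\theta(M)$
is a multiple of a rotation.
\end{proof}

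\begin{lemma}\label{extreme}
(a) If $k=N/2$, there is one block for each colour algebra and no other block. Case (B)
holds, $p\le1$ and $N\le8$.

(b) If $p=N/2$, all flavour sizes are $2$. If moreover $s=1$, then $N=2$.
\end{lemma}

\begin{proof}
(a) We have $\det Q=\pm(\det X)^2$, where the row of $X$ for a colour algebra $c$ is the
sum of the vectors of the blocks of colour $c$, with signs in $KO$-dimension six. By
multilinearity we can choose one block per row with non-zero determinant. By Lemma
\ref{good} there are no others, and Lemma \ref{rado} applies with $G$ the set of colour
algebras. No edge reaches $*$. So (B) holds and the $k-1$ two-node blocks form a tree on
the other letters.

These blocks are isolated arrows with different pairs of ends. The three-node block has
no edge of sizes $(2,2)$, so by Lemma \ref{free}(b) the tree has none either. It has at
most one edge of sizes $(2,1)$, whence $p\le1$. At most two of its edges share their ends
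with an edge of the three-node block. The others have mass $1$ by Lemma \ref{free}(a), so
there is at most one other. Thus $k-1\le3$.

(b) Now $\det Q=\pm(\det Z)^2$, where the column of $Z$ for a non-flavour letter $w$
collects the flavour parts of the blocks of colour $w$. As before there is one block for
each $w$ and no other. Apply Lemma \ref{rado} with $G$ the set of all non-flavour
letters. Case (B) needs a letter of size $1$ outside $G$, so (A) holds. One edge has
sizes $(2,1)$, and the other $p-1$ have sizes $(2,2)$ and different pairs of ends.

Let $s=1$. A block whose colour is a colour algebra is isolated, since no other node
contains that letter. The one remaining block is then isolated too. Lemma \ref{free}(b)
gives $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}(a),(b) and of the rest of Theorem \ref{ko6}]
If $s=0$, then $k=N/2$ by (\ref{half}). But case (B) contains a letter of size $1$. The
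bound $k\le k_N$ is (\ref{half}) combined with Lemma \ref{extreme}(a).
\end{proof}

\section{Up to six summands}

We prove the necessity in Theorem \ref{list}. We know that $s\ge1$. For $N\le6$ we also
know that $p\ge1$ implies a summand of size $2$: use Theorem \ref{all}(c) for $p\le2$ and
Lemma \ref{extreme}(b) for $p=3$.

With (\ref{half}), this settles $N=1$ and $N=3$. For $N=2$ we must exclude $k=1$. Case (B)
would give a three-node block with a single end letter, of size $1$. Its leaves would have
the same type, which a good forest forbids. For $N=6$, Lemma \ref{extreme} excludes $s=1$.
For $N=5$ and $N=6$, $s=2$ implies $p\ge1$. Two cases remain.

\subsection*{Four summands without flavour}

Let $N=4$, $p=0$ and $k\ge1$. We show that both $\rr$ and $\cc$ occur. All blocks are
edges, except at most one block $T$ with three nodes. A two-node block has distinct ends,
since otherwise it could be erased without changing $Q$.

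First we show that there are exactly two blocks, not joined to each other. For $k=2$ this
is Lemma \ref{extreme}(a). Let $k=1$, with colour algebra $c$. As $Q$ has rank four, there
are blocks of colour $c$ and other blocks, and the two kinds are not joined. Each block of
colour $c$ has an edge with distinct ends, by the argument used for $N=2$.

Suppose an edge of colour $c$ and an edge of colour $w\ne c$ have two different pairs of
distinct ends. Their vectors form a basis together with $e_c$ and $e_w$. By Lemma
\ref{good} these two edges are the whole forest.

If there are no such edges, two possibilities remain. Either all edges with distinct ends
have the same ends $a,b$, and we put $g=e_a-e_b$. Or all of them have colour $c$, and we
put $g=e_c$. In both cases $T$ must exist, and
\[
Q=g\circ z\pm e_x\circ e_y,\qquad \det Q=\det(g,z,e_x,e_y)^2 ,
\]
where $(x,y)$ is a leaf of $T$ and the two-node blocks enter linearly through $z$. Lemma
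\ref{degree} allows only one two-node block. So there are again two blocks.

Each block has one non-zero mass. Rescaling the whole Dirac operator shows that if one of
these masses is $1$, so is the other. Hence neither is $1$, and no arrow can be rescaled
on its own within $\ff$. Each arrow transforms by a character of $U(\aaa)$, and characters
that are neither equal nor conjugate fluctuate independently. There are at most three
arrows, so all their characters agree up to conjugation. In particular all arrows have the
same ends $a\ne b$.

Two edges would now give $Q$ rank two. A corner would involve only $a$ and $b$ and give
rank at most three. So $T$ has a centre with end $a$, say, and leaves of different types,
carrying $b$ and $\bar b$. Thus $\aaa_b=\cc$. The characters $u_a\bar u_b$ and $u_au_b$
agree up to conjugation only if $\aaa_a=\rr$.

\subsection*{Five summands, one of them commutative}

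We must exclude $N=5$, $s=1$, $p=k=2$. Let $b$ be the commutative letter. By Theorem
\ref{all}(c) the flavour letters $a,a'$ have sizes $2$ and $m\in\{2,3,4\}$. The blocks
whose colour is the $i$-th colour algebra form {\bf row} $i$, and $v_i$ is the sum of
their vectors. The other nodes contribute $v_0\circ e_b$. In the space spanned by
$e_a,e_{a'},e_b$ we have
\begin{equation}
\det Q=\pm2\,\xi\eta,\qquad \xi=\det(v_1,v_2,e_b),\qquad \eta=\det(v_1,v_2,v_0).
\end{equation}
Up to sign, the edges with distinct ends are $\alpha=e_a-e_b$, $\alpha'=e_{a'}-e_b$ and
$\gamma=e_a-e_{a'}$. Any two of them span the plane $\sigma=0$ and form a basis with $e_b$.

The factor $\xi$ depends neither on $v_0$ nor on the nodes of size $1$. The factor $\eta$
is linear in $v_0$ and jointly affine in the nodes of size $1$. Lemma \ref{degree} gives:
\begin{itemize}
\item[(1)] The nodes outside the rows form one block $B_0$, with two or three nodes.
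\item[(2)] At most one block with three or more nodes contains a node of size $1$. If it
contains more than one, it has exactly three nodes.
\end{itemize}

{\it Case 1: $B_0$ has three nodes.} A block whose only end letter is a flavour has
vector zero, by its index. Since $\xi\ne0$, each row thus has an edge with distinct ends.

Suppose two such edges, one per row, have different pairs of ends. With $B_0$ they give
$\xi\eta\ne0$, so these three are all the blocks. One of the edges has index zero, so it
is $\gamma$ and $m=2$. The other is exceptional. Then $B_0$ has a centre of size $2$ and
leaves of size $1$, and the edge $\gamma$ contradicts Lemma \ref{free}(b).

Otherwise all such edges in the rows have the same ends. As $\xi\ne0$, these are $a,a'$.
Choose one block per row so that their vectors span the plane of $e_a,e_{a'}$. One of them
is exceptional, so any block in the rows with end $b$ has vector zero. Thus $\eta\ne0$
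says that $v_0$ lies outside this plane. One of the two blocks has $\sigma\ne0$. Shrink it
to a path with three nodes and the other to an edge $\gamma$. Still $\xi\eta\ne0$, so this
path and this edge are blocks. But for $m=2$ the path has index $\pm2$, for $m=4$ the edge
has index $\pm2$, and for $m=3$ both have non-zero index. This contradicts Lemma
\ref{blocks}(i).

{\it Case 2: $B_0$ is an exceptional edge.} Then $v_1,v_2$ is a basis of the plane
$d\cdot v=0$, and any basis of that plane gives $\xi\eta\ne0$. So each row is a single
block. If it has a node of size $1$, it has at least three nodes. If not, its vector is a
multiple of $me_a-2e_{a'}$. By (2), exactly one row, say row 2, has nodes of size $1$.
Row 1 contains an edge $\gamma$.

For $m=2$, row 1 can be shrunk to this edge and hence equals it. Row 2 has an even number
of nodes of size $1$, so by (2) it consists of a centre and two such leaves. This
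contradicts Lemma \ref{free}(b).

For $m\ge3$ we have $\sigma(v_1)\ne0$, and $v_1$ is parallel to none of
$\alpha,\alpha',\gamma$ modulo $e_b$. If row 2 has an edge with a non-zero vector other
than $\pm v_0$, shrink row 2 to this edge. If not, $b$ is an end of $B_0$, so
$v_0=\pm\alpha$ and $v_2$ is a multiple of $e_a-2e_b$. Then shrink row 1 to $\gamma$.
Either way we erase nodes and keep $\xi\eta\ne0$, against Lemma \ref{good}.

{\it Case 3: $B_0$ is an edge of index zero.} Then $m=2$ and $v_0=\pm\gamma$. Since
$\eta\ne0$, each row has a block with vector outside $\rr\gamma$. Such a block has nodes
of size $1$, and is exceptional if it is an edge. By (2) there are exactly two such
blocks. One is an exceptional edge, say $\alpha$. The other has index zero, and so
consists of a centre of size $2$ and two leaves of size $1$.

The remaining blocks in the rows do not affect $\eta$, and $\xi$ is jointly affine in
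them. So there is at most one, $B_1$. If it exists, erasing it gives $\xi=0$. Shrinking it
to an edge $\gamma$ then keeps $\xi\ne0$, so it is such an edge.

Suppose $B_1$ is joined to the other block of its row. Then its $a'$-node lies on a path
of three nodes, the other two having ends $a$ or $b$. This path, an edge $\alpha$ from
the other row and $B_0$ form a smaller good forest with $\xi\eta\ne0$. (The other row
does contain an edge $\alpha$: as $\xi=0$ without $B_1$, the three-node block has centre
$a$.) This is impossible. So there are one or two arrows with ends $a,a'$, all isolated,
against Lemma \ref{free}(b). \qed

\section{The survivors}\label{surv}

It remains to construct the triples of Theorems \ref{all}(d) and \ref{list}. The bracket
$[x|y]_w$ denotes a left-handed node $(x,w)$ and a right-handed node $(y,w)$ with an arrow
between them. The bracket $[x|y,y']_w$ has two right-handed nodes and two arrows. In
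$[x|y]^w$ the slots are exchanged. Letters $c_i$ occur only as colours and stand for
arbitrary simple algebras. Other letters are commutative unless we say otherwise.

In each example the chirality of a node depends only on the unordered pair of its
letters. So $\chi$ is a combination of the operators $\rho(1_i)J\rho(1_j)J^{-1}$, where
$1_i$ is the unit of $\aaa_i$, and the triple is orientable. Condition (D2) holds by
construction. At each minimum found below, the reduced kernel is a line. It lies inside a
doublet or mixes two nodes of different types, so (D1) holds. We must check the
determinant and the masses.

The masses are split by the {\bf ladder} mechanism of \cite{ISS,JSS}. Let one field give
two squared masses $x$ and $\kappa x$, with colour multiplicities $h$ and $h'$. The
potential $h(x-1)^2+h'(\kappa x-1)^2$ has its minimum at
\begin{equation}
x=\frac{h+h'\kappa}{h+h'\kappa^2}\,.
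\end{equation}
For $\kappa\ne1$ the two masses lie on opposite sides of $1$, and they tend to $1$ as
$\kappa\to1$. So the masses of finitely many ladders can be made different from each
other, from $1$, and from any finite set of given masses.

\subsection*{Small diagrams}

For $N=2$ take $[a|b]_b$ with $d_a=2$. It has one non-zero mass. The other small diagrams
are:
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
&$N$&diagram\\
\hline
I&3&the corner with left node $(a,a)$ and right nodes $(b,a),(a,b)$, plus $[a|b]_{c_1}$\\
II&5&I $+\ [q|b]_{c_2}$\\
III&3&$[a|b,\bar b]_{c_1}+[a|b]_b$\\
IV&4&$[a|b,\bar b]_{c_1}+[a|b]_{c_2}$\\
V&5&IV $+\ [q|b]^{c_1}+[q|b]_b$\\
VI&6&IV $+\ [q|b]_{c_3}$\\
\hline
\end{tabular}
\end{center}
III and IV are the standard model diagrams of \cite{ISS,JSS}, and VI appears in
\cite{JS5}.

In a non-degenerate subdiagram, each two-node bracket is present or absent. Record this
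by $\tau_1,\tau_2,\ldots\in\{0,1\}$, in the order listed. Let $\delta=1$ if the three-node
part is complete and $\delta=0$ otherwise. Then (\ref{Q}) gives
\begin{equation}
\det Q_S=\text{const}\cdot\delta\,\prod_i\tau_i,\qquad\text{const}\ne0 .
\end{equation}
For example, in V the determinant factorizes as in the previous section, with
$\xi=\pm\tau_1\tau_2$ and $\eta=\pm\delta\tau_1\tau_3$. So all six diagrams satisfy
Poincar\'e duality and are irreducible.

In I the three arrows carry one character up to conjugation and form a ladder. Diagram II
adds the mass $1$. For $\aaa_a=\rr$ and $\aaa_b=\cc$, diagram IV is a ladder too.

Now let $d_a=2$ in III and IV, and let $h,h'$ be the two colour multiplicities. For
$\aaa_a=M_2(\rr)$ or $\hhh$, let $j$ be the antilinear isometry of $\cc^2$ commuting with
$\aaa_a$. Choose $0\ne\varphi\in\cc^2$ orthogonal to $j\varphi$. Give the three arrows the
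matrices $\varphi$, $\sqrt{\kappa'}\,j\varphi$ and $\sqrt\kappa\,\varphi$. (If $\aaa_b=\rr$,
then $\bar b=b$.) Fluctuations preserve this form. With $x=|\varphi|^2$, the potential is
\[
h\left[(x-1)^2+(\kappa'x-1)^2+2\kappa'|\langle\varphi,j\varphi\rangle|^2\right]
+h'(\kappa x-1)^2 .
\]
Every $x\ge0$ is attained with vanishing scalar product. So every minimum has the squared
masses $x,\kappa'x,\kappa x$, with a unique $x>0$. For $\kappa'=1$ this is a ladder. For
$\kappa\ne1$ and $\kappa'\ne1$ close to $1$, the three masses are distinct and different
from $1$. This covers III and IV, and also VI, which adds the mass $1$.

For $\aaa_a=M_2(\cc)$, replace $\bar b$ by $b$. Take the matrices $\varphi,\varphi'$ and
$\sqrt\kappa\,\varphi$, with $\varphi,\varphi'$ linearly independent. They fluctuate to
arbitrary vectors $\varphi,\varphi'$. At a minimum $\varphi'\perp\varphi$ and
$|\varphi'|=1$, so we have a ladder and the mass $1$. This covers III and IV. For each of
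the three algebras $\two$, diagram V adds an independent ladder.

\subsection*{Six and more summands}

Start from
\begin{equation}\label{base}
[a|b,b']_{c_1}+[a|b]_{c_2}+[a|b']_{c_3}.
\end{equation}
The rows $c_1,c_2,c_3$ of $Q$ form a $3\times3$ matrix $X$ with $\det X=\pm1$. In a proper
non-degenerate subdiagram, a row vanishes or all rows have $\sigma=0$, so $\det X=0$. The
potential is
\[
h_1(x+x'-1)^2+h_2(\kappa x-1)^2+h_3(\kappa'x'-1)^2,\qquad h_i=d_{c_i}.
\]
Take $\kappa,\kappa'$ slightly above $2$ with $h_2\kappa\ne h_3\kappa'$. The unique minimum
lies near $x=x'=1/2$. If the squared masses are $1+r_i$, then
$h_1r_1=-h_2\kappa r_2=-h_3\kappa'r_3$. The $r_i$ cannot all vanish, because
$1/\kappa+1/\kappa'\ne1$. So the masses are distinct and different from $1$. This settles
$N=6$.

For $N=7$ add $[r|b]_r$, and for $N=8$ add $[r|b]_{c_4}$. The new mass is $1$. For
$N=7+2\ell$ with $\ell\ge1$, add to (\ref{base})
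\begin{equation}\label{cycle}
\sum_{i=1}^\ell\Big([q_i|b]_{w_{i-1}}+[q_i|b]^{w_i}\Big)+[a|w_\ell]_{w_0},
\end{equation}
and one more arrow, of small strength $g$, between $(a,w_0)$ and $(b,w_0)$. Here
$w_0,\dots,w_{\ell-1}$ are arbitrary simple algebras, while the $q_i$ and $w_\ell$ are
commutative. For $N=8+2\ell$ add $[r|b]_r$ as well. In every case $k_N$ summands are
arbitrary, and all nodes have different types.

The rows $c_1,c_2,c_3$ still have entries only in the columns $a,b,b'$. For every
subdiagram, Laplace expansion therefore gives
\[
\det Q_S=\pm(\det X)^2\det Q',
\]
where $Q'$ is the principal submatrix on the added letters. The bracket $[r|b]_r$
contributes a diagonal entry to $Q'$, and $[r|b]_{c_4}$ an invertible $2\times2$ block. The
nodes of (\ref{cycle}) contribute a signed adjacency matrix of the odd cycle
$w_0,q_1,w_1,\dots,q_\ell,w_\ell$, with determinant $\pm2$. Erasing edges of this cycle
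leaves a forest on an odd number of vertices, with determinant zero. So
$\det Q_S\ne0$ requires all nodes of (\ref{base}) and all nodes with two added letters.
Each of the latter is joined only to its partner in its bracket, so non-degeneracy
requires the partners too. The triples are irreducible.

It remains to check the masses for $N\ge9$. There is one field for each pair of ends, and
the diagram is a forest. So the masses depend only on the squared moduli of the fields,
and $V$ is a polynomial of degree two in these moduli squared. At $g=0$ it is strictly
convex and its minimum has all fields non-zero. The masses are then those of (\ref{base}),
those of $\ell$ ladders, and the mass $1$ of $[a|w_\ell]_{w_0}$ and, if present, of
$[r|b]_r$. Choose the ladders so that the last two are the only possible coincidence. For
small $g$ the minimum stays unique in these variables and moves continuously.

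For $g\ne0$, the brackets $[q_1|b]_{w_0}$ and $[a|w_\ell]_{w_0}$ merge into one component
with reduced mass matrix
\[
M=\begin{pmatrix}m_1&0\\ m_2&m_3\end{pmatrix},\qquad m_1m_2m_3\ne0 .
\]
The field $m_3$ occurs nowhere else. It enters $V$ only through
$(|m_2|^2+|m_3|^2-1)^2$, so $|m_2|^2+|m_3|^2=1$. Hence
\[
\det(MM^*-1)=-|m_1m_2|^2\ne0 .
\]
This component has no mass $1$, and all masses are distinct. The proofs of Theorems
\ref{all} and \ref{list} are complete. \qed

\medskip
Two questions are not decided here. One is the entry with $M_2(\cc)$ for six summands. The
other is whether a selected triple in $KO$-dimension zero can break a summand of size
greater than two. In $KO$-dimension six it cannot, however many summands are offered.

\end{document}
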